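\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem*{main*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathscr V_{\mathbf A}}
\newcommand{\Len}{\mathscr L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}

\title[Sparse polynomial solving at infinity]
{Complexity of sparse polynomial solving at infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
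\subjclass[2010]{Primary 65H10. Secondary 65H20, 14M25, 14Q20.}
\keywords{Sparse polynomials, Newton iteration, homotopy algorithms,
toric varieties, toric infinity, condition length}

\begin{document}

\begin{abstract}
Malajovich proved that a non-singular toric variety is covered by finitely
many open sets, in each of which a root of a sparse polynomial system can be
followed in a number of steps linear in the condition length. Roots at toric
infinity are allowed.

This paper gives a short proof. The variety is a finite union of unit
polydiscs in monomial coordinates, and there the estimates needed for Newton
iteration are immediate. The conclusion is also stronger: one algorithm works
on the whole variety, and the constant is explicit.
\end{abstract}
\maketitle

\section{Introduction}

Let $A_1,\dots,A_n$ be finite subsets of $\mathbb Z^n$. We want to solve the
system
\begin{equation}\label{system}
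 \sum_{a\in A_i} f_{ia}\,Z_1^{a_1}\cdots Z_n^{a_n}=0,
 \qquad i=1,\dots,n,
\end{equation}
with complex coefficients. A homotopy algorithm deforms a system with a known
root into \eqref{system}, and follows that root by Newton iteration.

For dense systems the root moves in projective space, and the cost of
following it is well understood. \citet{Shub} showed that the number of Newton
steps needed is at most linear in the \emph{condition length} of the path.
\citet{DMS} gave a step size rule that achieves this bound.

A sparse system may have far fewer roots than a dense one of the same degrees
\citep{Bernstein}. It is then better to let the root move in the toric variety
$\V$ of the supports. The points of $\V$ that do not come from the torus are
said to lie at \emph{toric infinity}.

\subsection{What this paper is about}

\citet{M1,M2} developed path-following on $\V$ in logarithmic coordinates,
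which degenerate at toric infinity. \citet{M3} removed this obstacle for
non-singular $\V$. His Main Theorem provides a finite open cover of $\V$ and,
for each member $U$, an algorithm that follows paths contained in $U$ within
$C_U(1+\Len)$ steps, where $\Len$ is the condition length. I know of no other
proof of that theorem. We will prove it in the following form.

\begin{main*}
Suppose that $\V$ is non-singular and has dimension $n$. Put $K=9d^2S$, where
$S=\sum_i\#A_i$ and $d$ is the largest degree of a monomial in the charts of
Theorem~\ref{th-coords}. There is an algorithm such that:
\begin{enumerate}[(a)]
\item Its {\bf input} is a $C^1$ path of systems $(g_t)_{t\in[0,T]}$,
$T\le\infty$, in $\PP(\C^{A_1})\times\dots\times\PP(\C^{A_n})$, together with
an approximate root $v_0\in\V$ of $g_0$. Call $\tilde v_0$ the associated zero.
\item Its {\bf output} is a point $v_T\in\V$.
\item {\bf Correctness.} Whenever it terminates, $\tilde v_0$ has a unique
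continuation $(\tilde v_t)_{t\in[0,T]}$ by zeros of $g_t$, and $v_T$ is an
approximate root of $g_T$ associated to $\tilde v_T$.
\item {\bf Cost.} If $\tilde v_0$ has a continuation of finite condition length
\[
 \Len=\int_0^T\bigl(\|\dot g_t\|_{g_t}+\|\dot{\tilde v}_t\|_{\tilde v_t}\bigr)
 \,\mu(g_t,\tilde v_t)\dd t,
\]
then it terminates within $1+2400\,K^7\Len$ homotopy steps.
\end{enumerate}
\end{main*}

\begin{remark}
The path $\tilde v_t$ is not confined to any open set. Hence the statement of
\citet{M3} follows for \emph{every} finite open cover, with $C_U=2400K^7$.
Remark~1.4 of that paper suggests a global algorithm whose cost depends on the
number of chart transitions. No such dependence occurs here.
\end{remark}

\begin{remark}
\emph{Approximate root} is meant in the sense of \citet{Smale}, see
Definition~\ref{def-approx}. As in \citet[Definition~6.1]{M3}, a
\emph{homotopy step} is one choice of the next value of $t$ followed by one
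Newton iteration. The step count in that paper starts from a point that already
passes an $\alpha$-test. Our algorithm first refines the input at $t=0$ until
it passes such a test. This is not a homotopy step, and it does nothing to an
input that passes already. Its cost in general is given in \eqref{refine}.
Section~\ref{sub-other} shows that the choice of coordinates for the test only
affects the threshold.
\end{remark}

\begin{remark}
The charts of \citet{M3} mix polynomial and exponential variables, and the
system is renormalized at each step. Much of his proof goes into selecting the
charts and bounding what renormalization does to the metric, the condition
number and the higher derivatives. We use polynomial charts on a fixed compact
set and never renormalize. All the estimates we need are in
Lemma~\ref{lem-estimates}, and no result from his three papers is used.
\end{remark}

\begin{remark}
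The ingredients are known, and what is new is their use for this theorem. The
charts are the standard affine charts of a smooth toric variety
\citep[Chapter~5]{GKZ}, obtained by the usual tangent space count
\citep[\S1.3]{CLS}. The cover by unit polydiscs is used in arithmetic geometry
\citep{BT,Maillot}. \citet{HR} track paths in projective space by choosing, at
each step, the affine patch of a largest coordinate, and we do the same in each
factor. \citet{DTWY} track paths on toric varieties in Cox coordinates.
Lemma~\ref{lem-alpha} is a form of the theorem of \citet{Kantorovich}. The step
size rule is a variant of that of \citet{DMS}, and the way of counting steps is
due to \citet{Shub}.
\end{remark}

\subsection{General notations}

Write $\C_\times=\C\setminus\{0\}$ and $Z^a=Z_1^{a_1}\cdots Z_n^{a_n}$. The
variety $\V$ is the Zariski closure of the image of
\[
 \C_\times^n\longrightarrow\PP(\C^{A_1})\times\dots\times\PP(\C^{A_n}),
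 \qquad
 Z\longmapsto\bigl([(Z^a)_{a\in A_1}],\dots,[(Z^a)_{a\in A_n}]\bigr).
\]
This image is constructible, so it is also dense in $\V$ for the usual
topology. From now on $\V$ is non-singular and has dimension $n$. It is thus a
compact connected complex manifold.

A system $f=([f_1],\dots,[f_n])$ is always represented by row vectors $f_i$ of
norm one. A point $v=([v_1],\dots,[v_n])\in\V$ is a \emph{zero} of $f$ if
$f_iv_i=0$ for all $i$. When $T=\infty$, the path $g_t$ is understood to be
$C^1$ on $[0,\infty)$ and to have a limit $g_\infty$.

Vectors carry the canonical Hermitian norm, and linear or multilinear maps
carry the operator norm. The Fubini--Study norm of a tangent vector $\dot w$ at
$[w]$ is $\|P_w\dot w\|/\|w\|$, where $P_w$ is the orthogonal projection onto
$w^\perp$. Products of projective spaces get the product metric, and $\V$ gets
the induced one. We write $\dist$ for the Riemannian distance, both between
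systems and within $\V$.

The pairs (system, zero) form the \emph{solution variety}. A zero $\tilde v$ of
$f$ is \emph{non-degenerate} if $(f,\tilde v)$ is a regular point of the
projection from the solution variety onto the space of systems. The zero is
then locally a function of the system, and the \emph{toric condition number}
$\mu(f,\tilde v)$ is the norm of the derivative of that function. At a
degenerate zero, $\mu=\infty$. These are the definitions of \citet{M3}.

\subsection{Outline of the paper}

Section~\ref{sec-coords} constructs the charts. Section~\ref{sec-cond} compares
the metric and the condition number with their Euclidean counterparts.
Section~\ref{sec-newton} deals with Newton iteration, including changes of
chart. The algorithm and the proof of the Main Theorem are in
Section~\ref{sec-homotopy}.

\section{Monomial coordinates}\label{sec-coords}

Let $\Delta=\{X\in\C^n:\max_j|X_j|\le1\}$ be the closed unit polydisc.

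\begin{theorem}\label{th-coords}
There is a finite list of maps
\[
 \Omega=(\Omega_1,\dots,\Omega_n):\C^n\longrightarrow
 \C^{A_1}\times\dots\times\C^{A_n},
\]
called \emph{charts}, with these properties.
\begin{enumerate}[(a)]
\item Every entry of $\Omega$ is a monomial $X^m$ with $m\in\mathbb N_0^n$.
Each $\Omega_i$ has an entry equal to $1$, and each variable $X_j$ is an entry
of some $\Omega_i$.
\item The map $[\Omega]=([\Omega_1],\dots,[\Omega_n])$ is an isomorphism from
$\C^n$ onto an open subset of $\V$.
\item The sets $[\Omega](\Delta)$ cover $\V$.
\end{enumerate}
\end{theorem}

\begin{example}
If $A_1=A_2=\{0,1\}^2$, there are four charts, with
$X=(Z_1^{\pm1},Z_2^{\pm1})$. In each of them the entries of $\Omega_i$ are $1$,
$X_1$, $X_2$ and $X_1X_2$. If $n=1$ and $A_1=\{0,2\}$, there are two charts,
with $X=Z^{\pm2}$ and entries $1$ and $X$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th-coords}]
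Call $\theta\in A_1\times\dots\times A_n$ a \emph{vertex} if there is
$\xi\in\mathbb R^n$ with $(a-\theta_i)\cdot\xi<0$ for all $i$ and all
$a\in A_i\setminus\{\theta_i\}$. Each vertex will give one chart.

\medskip\noindent{\bf Step 1: the chart of a vertex.}
The open set $W=\{v\in\V:v_{i\theta_i}\ne0\text{ for all }i\}$ is an affine
variety with coordinates $w_{ia}=v_{ia}/v_{i\theta_i}$. The image of the torus
is dense in $W$, and there $w_{ia}=Z^{a-\theta_i}$. So the coordinate ring
$\C[W]$ has basis $(Z^s)_{s\in\Gamma}$, where $\Gamma$ is the additive monoid
generated by all the $a-\theta_i$.

As $\tau\to+\infty$, the image of $Z=e^{\tau\xi}$ tends to the point $o\in W$
at which $w_{ia}=0$ for all $a\ne\theta_i$. The maximal ideal $\mathfrak m$ of
$o$ is spanned by the $Z^s$ with $s\ne0$. Call a non-zero $s\in\Gamma$
\emph{indecomposable} if it is not a sum of two non-zero elements of $\Gamma$.
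The $Z^s$ with $s$ indecomposable form a basis of $\mathfrak m/\mathfrak m^2$.
Since $o$ is a non-singular point, there are exactly $n$ indecomposable
elements $b_1,\dots,b_n$.

Each $b_j$ is one of the generators $a-\theta_i$. Conversely, the $b_j$
generate $\Gamma$. Indeed, there is $c>0$ with $s\cdot\xi\le-c$ for all
non-zero $s\in\Gamma$, so an element cannot be split indefinitely. Thus the
functions $X_j=Z^{b_j}$ are among the $w_{ia}$, and each $w_{ia}$ is a monomial
in them. These $n$ functions generate $\C[W]$ and $\dim W=n$, so they are
algebraically independent. Hence $X:W\to\C^n$ is an isomorphism. Define
$\Omega_{ia}(X)$ to be the monomial that expresses $w_{ia}$. This gives (a) and
(b).

\medskip\noindent{\bf Step 2: the cover.}
Let $Z\in\C_\times^n$ and $\xi=(\log|Z_1|,\dots,\log|Z_n|)$. If $\xi$ avoids
finitely many hyperplanes, then $a\mapsto a\cdot\xi$ has a unique maximizer
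$\theta_i$ in each $A_i$. The tuple $\theta$ is a vertex, and
$|Z^{a-\theta_i}|\le1$ for all $i$ and $a\in A_i$. So the image of $Z$ belongs
to $[\Omega](\Delta)$ for the chart of $\theta$. The union of the sets
$[\Omega](\Delta)$ is therefore dense in $\V$. It is also compact, and (c)
follows.
\end{proof}

\begin{definition}\label{def-chart}
The \emph{chart of} $v\in\V$ is the first $\Omega$ in the list such that
$v=[\Omega](X)$ for some $X\in\Delta$. This $X$ is the \emph{coordinate vector}
of $v$.
\end{definition}

The condition on $\Omega$ just says that $|v_{i\theta_i}|=\max_a|v_{ia}|$ for
all $i$. Passing from $v$ to $X$ then takes $n$ divisions.

\section{The condition number in coordinates}\label{sec-cond}

Fix a chart $\Omega$ and let $\Delta'=(1+1/d)\Delta$. This polydisc contains
the closed ball of radius $1/d$ about any point of $\Delta$. A system $f$
becomes a polynomial map $F$, to which we attach a radius:
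\[
 F(X)=\bigl(f_i\,\Omega_i(X)\bigr)_{i=1}^n,
 \qquad
 r(f,X)=\frac1K\min_{\|u\|=1}\|DF(X)u\|.
\]
When $r(f,X)>0$, we have $\|DF(X)^{-1}\|=1/(Kr(f,X))$.

\begin{lemma}\label{lem-estimates}
Let $f,g$ be systems, $X,Y\in\Delta'$ and $u\in\C^n$.
\begin{enumerate}[(a)]
\item $\|DF(X)-DF(Y)\|\le K\|X-Y\|$.
\item $r(f,X)\le1/d$ and $|r(f,X)-r(g,Y)|\le\dist(f,g)+\|X-Y\|$.
\item $K^{-1}\|u\|\le\|D[\Omega](X)u\|_{[\Omega](X)}\le K\|u\|$.
\item If $F(X)=0$, then the zero $\tilde v=[\Omega](X)$ is non-degenerate if
and only if $r(f,X)>0$. In that case
\[
 K^{-2}\le\mu(f,\tilde v)\,r(f,X)\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of degree at most $d$ has modulus at most $(1+1/d)^d<3$ on
$\Delta'$, so its $k$-th derivative has norm at most $3d^k$. As $\Omega$ has
$S$ entries,
\begin{equation}\label{derivatives}
 \|D^k\Omega(X)\|\le3d^k\sqrt S,\qquad k=0,1,2.
\end{equation}
The $f_i$ are unit vectors, so the same bounds hold for $F$. This gives (a) and
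the first half of (b). Choose the phases of the $g_i$ so that
$\|f_i-g_i\|\le\dist(f,g)$, and let $G$ be the map attached to $g$. Then
$\|DF(Y)-DG(Y)\|\le K\dist(f,g)$ by \eqref{derivatives}. The least singular
value of a matrix is $1$-Lipschitz, and (b) follows.

For (c), put $w=\Omega_i(X)$ and $\dot w=D\Omega_i(X)u$. One entry of $w$ is
$1$, and the same entry of $\dot w$ is $0$. Hence $1\le\|w\|^2\le9S$ and
$|\langle\dot w,w\rangle|^2\le\|\dot w\|^2(\|w\|^2-1)$. The second inequality
means that $\|P_w\dot w\|\ge\|\dot w\|/\|w\|$. So the Fubini--Study norm of
$\dot w$ lies between $\|\dot w\|/(9S)$ and $\|\dot w\|$. Each $X_j$ is an
entry of $\Omega$, so $\|D\Omega(X)u\|\ge\|u\|$. Summing squares over $i$ and
using \eqref{derivatives}, we get (c) in the sharper form
\begin{equation}\label{metric}
 \frac{\|u\|}{9S}\le\|D[\Omega](X)u\|_{[\Omega](X)}\le3d\sqrt S\,\|u\|.
\end{equation}

For (d), the tangent space to the solution variety consists of the pairs
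$(\dot f,\dot X)$ with $\dot f_i\perp f_i$ and
\[
 DF(X)\dot X=-\bigl(\dot f_i\,\Omega_i(X)\bigr)_{i=1}^n.
\]
Since $f_i\Omega_i(X)=0$, the row vector $\Omega_i(X)^*$ is orthogonal to
$f_i$. So the linear form $\dot f_i\mapsto\dot f_i\Omega_i(X)$ has norm
$\|\Omega_i(X)\|$ on $f_i^\perp$. It follows that the zero is non-degenerate
exactly when $DF(X)$ is invertible, and that
\[
 \mu(f,\tilde v)=\bigl\|D[\Omega](X)\,DF(X)^{-1}\diag(\|\Omega_i(X)\|)\bigr\|.
\]
The diagonal entries lie between $1$ and $3\sqrt S$. With \eqref{metric}, this
puts $\mu(f,\tilde v)$ between $K^{-1}\|DF(X)^{-1}\|$ and $K\|DF(X)^{-1}\|$,
which is (d).
\end{proof}

\section{Newton iteration}\label{sec-newton}

Let $v\in\V$ have chart $\Omega$ and coordinate vector $X\in\Delta$, and write
$r(f,v)=r(f,X)$. If this number is positive, put $N(X)=X-DF(X)^{-1}F(X)$ and
\[
 N_f(v)=[\Omega](N(X)),\qquad
 \beta(f,v)=\|N(X)-X\|,\qquad
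 \alpha(f,v)=\frac{\beta(f,v)}{r(f,v)}.
\]
Otherwise put $\alpha=\beta=\infty$. None of this depends on the phases of the
$f_i$. The point $N_f(v)$ has a chart of its own, which may differ from
$\Omega$.

\begin{definition}\label{def-approx}
A point $v$ is an \emph{approximate root} of $f$, associated to the
non-degenerate zero $\tilde v$, if for all $k\ge0$ the iterate $N_f^k(v)$ is
defined and
\[
 \dist(N_f^k(v),\tilde v)\le2^{1-2^k}\dist(v,\tilde v).
\]
\end{definition}

The next two lemmas compare the computable number $\alpha(f,v)$ with
\[
 \eta(v)=\mu(f,\tilde v)\dist(v,\tilde v),
\]
where $f$ and its non-degenerate zero $\tilde v$ will be clear from the
context. Since $\eta$ involves no chart, this comparison takes care of all
changes of chart.

Both lemmas use the usual error estimate. If $\zeta\in\Delta'$ is a zero of
$F$, then
$N(X)-\zeta=DF(X)^{-1}\bigl(F(\zeta)-F(X)-DF(X)(\zeta-X)\bigr)$. By
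Lemma~\ref{lem-estimates}(a),
\begin{equation}\label{taylor}
 \|N(X)-\zeta\|\le\frac{\|X-\zeta\|^2}{2\,r(f,X)}.
\end{equation}

\begin{lemma}\label{lem-alpha}
Write $\alpha,\beta,r$ for the values at $(f,v)$, and suppose that
$\alpha\le1/4$. The closed ball $B$ with center $X$ and radius $r/2$ lies in
$\Delta'$ and contains exactly one zero $\zeta$ of $F$. The zero
$\tilde v=[\Omega](\zeta)$ is non-degenerate, and
\[
 \tfrac23\beta\le\|X-\zeta\|\le2\beta,\qquad
 \eta(v)\le4K\alpha,\qquad
 \eta(N_f(v))\le4K\alpha^2.
\]
\end{lemma}

In this situation we say that $v$ \emph{certifies} $\tilde v$.

\begin{proof}
We have $B\subset\Delta'$ because $r\le1/d$. Consider
$H(Y)=Y-DF(X)^{-1}F(Y)$. By Lemma~\ref{lem-estimates}(a),
$\|DH(Y)\|\le\|Y-X\|/r\le1/2$ on $B$. Also $\|H(X)-X\|=\beta\le r/4$. So $H$ is
a contraction of $B$ into itself, and its fixed point $\zeta$ is the only zero
of $F$ in $B$. From $\|H(X)-\zeta\|\le\frac12\|X-\zeta\|$ we get
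$\frac23\beta\le\|X-\zeta\|\le2\beta$.

By Lemma~\ref{lem-estimates}(b), $r(f,\zeta)\ge r/2$. So $\tilde v$ is
non-degenerate and $\mu(f,\tilde v)\le2/r$, by part (d) of that lemma. We have
$\|X-\zeta\|\le2\alpha r$, and \eqref{taylor} gives
$\|N(X)-\zeta\|\le2\alpha^2r$. The segments from $\zeta$ to $X$ and to $N(X)$
lie in $B$. By part (c), $[\Omega]$ multiplies their lengths by at most $K$.
The bounds on $\eta$ follow.
\end{proof}

\begin{lemma}\label{lem-converse}
Let $\tilde v$ be a non-degenerate zero of $f$, and suppose that
$\eta=\eta(v)\le1/(16K^3)$. Then $\alpha(f,v)\le4K^3\eta$, and $v$ certifies
$\tilde v$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-estimates}(b,d), applied in the chart of $\tilde v$, gives
$\mu(f,\tilde v)\ge d/K^2$. Hence $\dist(v,\tilde v)<1/(Kd)$.

Now work in the chart $\Omega$ of $v$. By Lemma~\ref{lem-estimates}(c), a path
that starts at $v$ and leaves $[\Omega](\Delta')$ has length at least $1/(Kd)$.
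So a shortest path from $v$ to $\tilde v$ stays in that set. Therefore
$\tilde v=[\Omega](\zeta)$ with $\zeta\in\Delta'$, and parts (c) and (d) give
\[
 \|X-\zeta\|\le K\dist(v,\tilde v)=\frac{K\eta}{\mu(f,\tilde v)}
 \le K^3\eta\,r(f,\zeta).
\]
By part (b), $r=r(f,X)\ge r(f,\zeta)/2>0$. Thus
$\|X-\zeta\|\le2K^3\eta r\le r/8$. By \eqref{taylor},
$\beta(f,v)\le2\|X-\zeta\|\le4K^3\eta r$. In particular $\alpha(f,v)\le1/4$,
and $\zeta$ lies in the ball $B$ of Lemma~\ref{lem-alpha}.
\end{proof}

From now on we fix
\[
 \epsilon=\frac1{400K^4}.
\]

\begin{corollary}\label{cor-newton}
Suppose that $\alpha(f,v)\le2\epsilon$, and let $\tilde v$ be the zero
certified by $v$. Then $v'=N_f(v)$ satisfies $\alpha(f,v')\le\epsilon/6$,
certifies $\tilde v$, and is an approximate root associated to $\tilde v$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-alpha} gives $\eta(v')\le16K\epsilon^2=10^{-4}K^{-7}$. By
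Lemma~\ref{lem-converse}, $v'$ certifies $\tilde v$ and
$\alpha(f,v')\le64K^4\epsilon^2=0.16\,\epsilon<\epsilon/6$.

Put $q_k=64K^7\eta(N_f^k(v'))$, so that $q_0\le1/2$. If $q_k\le1/2$, then
Lemmas~\ref{lem-converse} and~\ref{lem-alpha} show that the next iterate is
defined and that $q_{k+1}\le q_k^2$. By induction,
$q_k\le q_0^{2^k}\le2^{1-2^k}q_0$.
\end{proof}

\section{Homotopy}\label{sec-homotopy}

\subsection{The algorithm}

\begin{definition}\label{def-algorithm}
Given the input $(g_t,v_0)$, set $t_0=0$. Let $p_0$ be the first of the points
$v_0,N_{g_0}(v_0),N_{g_0}^2(v_0),\dots$ with $\alpha(g_0,p_0)\le\epsilon/6$.
For $j=0,1,\dots$, the $j$-th \emph{homotopy step} is
\begin{align*}
 t_{j+1}&=\sup\{t\in[t_j,T]:\ \phi_j\le\epsilon r_j\text{ on }[t_j,t]\},\\
 p_{j+1}&=N_{g_{t_{j+1}}}(p_j),
\end{align*}
where
\[
 r_j=r(g_{t_j},p_j),\qquad \phi_j(t)=\beta(g_t,p_j)+\dist(g_t,g_{t_j}).
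\]
When $t_{j+1}=T$, stop and return $v_T=p_{j+1}$.
\end{definition}

\begin{theorem}\label{th-step}
Suppose that $\alpha(g_{t_j},p_j)\le\epsilon/6$, and let $I=[t_j,t_{j+1}]$.
\begin{enumerate}[(a)]
\item For every $t\in I$, the point $p_j$ certifies a zero $\tilde v_t$ of
$g_t$. The path $\tilde v_t$ is continuous on $I$, and $C^1$ where $t$ is
finite.
\item We have $\alpha(g_{t_{j+1}},p_{j+1})\le\epsilon/6$. The point $p_{j+1}$
certifies $\tilde v_{t_{j+1}}$ and is an approximate root associated to it.
\item If $t_{j+1}<T$, then the condition length of $(g_t,\tilde v_t)_{t\in I}$
is at least $1/(2400K^7)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the chart of $p_j$ and $X$ its coordinate vector. Note that
$\phi_j(t_j)\le\epsilon r_j/6$. By continuity,
$\dist(g_t,g_{t_j})\le\epsilon r_j$ on all of $I$. So $r(g_t,X)\ge r_j/2$ on
$I$, by Lemma~\ref{lem-estimates}(b), and $\phi_j$ is continuous near $I$.
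Hence $\phi_j\le\epsilon r_j$ on $I$, with equality at $t_{j+1}$ if
$t_{j+1}<T$.

It follows that $\alpha(g_t,p_j)\le2\epsilon$ on $I$. So $p_j$ certifies a zero
$\tilde v_t=[\Omega](\zeta_t)$, and Corollary~\ref{cor-newton} gives (b). The
zero $\zeta_t$ is non-degenerate, and it is interior to the ball $B$ of
Lemma~\ref{lem-alpha} because $\|X-\zeta_t\|\le4\epsilon\,r(g_t,X)$. The
implicit function theorem provides a local branch of zeros through $\zeta_t$.
For $s\in I$ near $t$ this branch is still in the corresponding ball, so it
equals $\zeta_s$ by uniqueness. This proves (a).

Now let $t_{j+1}<T$ and put $\rho(t)=\|X-\zeta_t\|$. Lemma~\ref{lem-alpha}
gives
\[
 \rho(t_j)\le\tfrac13\epsilon r_j,\qquad
 \rho(t_{j+1})+\dist(g_{t_{j+1}},g_{t_j})\ge\tfrac23\phi_j(t_{j+1})
 =\tfrac23\epsilon r_j.
\]
Subtract, and use the triangle inequality and Lemma~\ref{lem-estimates}(c):
\begin{equation}\label{length}
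 \tfrac13\epsilon r_j
 \le\int_I\bigl(\|\dot g_t\|_{g_t}+\|\dot\zeta_t\|\bigr)\dd t
 \le K\int_I\bigl(\|\dot g_t\|_{g_t}+\|\dot{\tilde v}_t\|_{\tilde v_t}\bigr)\dd t.
\end{equation}
On the other hand, for $t\in I$,
\[
 r(g_t,\zeta_t)\le r_j+\dist(g_t,g_{t_j})+\rho(t)\le r_j+2\phi_j(t)\le2r_j.
\]
So $\mu(g_t,\tilde v_t)\ge1/(2K^2r_j)$ on $I$, by
Lemma~\ref{lem-estimates}(d). Together with \eqref{length}, this bounds the
condition length from below by $\epsilon/(6K^3)=1/(2400K^7)$.
\end{proof}

\subsection{Global analysis}

\begin{proof}[Proof of the Main Theorem]
The Newton iterates of $v_0$ converge to $\tilde v_0$, so $p_0$ exists by
Lemma~\ref{lem-converse}. By Corollary~\ref{cor-newton}, the iterates of $p_0$
converge to the zero certified by $p_0$. That zero is therefore $\tilde v_0$.

By induction, Theorem~\ref{th-step} applies to every step. Its part (b) shows
that the paths of zeros on consecutive intervals match at their common
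endpoint. They form a continuous path of non-degenerate zeros starting at
$\tilde v_0$. Any continuation of $\tilde v_0$ agrees with this path wherever
both are defined: the set of times of agreement contains $0$, is closed, and is
open by the implicit function theorem. If the algorithm stops, our path is
defined on $[0,T]$, and Theorem~\ref{th-step}(b) gives item (c).

By Theorem~\ref{th-step}(c), each step that does not reach $T$ uses at least
$1/(2400K^7)$ of the condition length. There are thus at most $2400K^7\Len$
such steps, and one last step. This is item (d).
\end{proof}

\begin{remark}
By Lemma~\ref{lem-converse}, the initial refinement ends at the latest when
$\eta\le1/(9600K^7)$. It therefore takes at most
\begin{equation}\label{refine}
 \Bigl\lceil\log_2\log_2\bigl(2+19200K^7\,\mu(g_0,\tilde v_0)
 \dist(v_0,\tilde v_0)\bigr)\Bigr\rceil
\end{equation}
Newton iterations.
\end{remark}

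\section{Final remarks}

\subsection{Approximate roots in other coordinates}\label{sub-other}

The proof is complete. For comparison with the literature, we check that an
$\alpha$-test in any regular system of coordinates measures the same quantity
$\eta$.

\begin{proposition}\label{prop-other}
Let $\Psi$ be a holomorphic map from a neighborhood of a compact convex set
$E\subset\C^n$ to $\prod_i(\C^{A_i}\setminus\{0\})$, such that $[\Psi]$ is a
local biholomorphism into $\V$. For a system $f$ and $X\in E$, put
$v=[\Psi](X)$, $F=(f_i\Psi_i)_{i=1}^n$ and
\[
 \alpha_\Psi=\|DF(X)^{-1}\|\,\|DF(X)^{-1}F(X)\|.
\]
There are constants $c,c'>0$, independent of $f$ and $X$, such that:
\begin{enumerate}[(a)]
\item If $\alpha_\Psi\le c$, then Newton iteration for $F$ converges
quadratically from $X$ to a point $\zeta$. The zero $\tilde v=[\Psi](\zeta)$ is
non-degenerate and $\eta(v)\le c'\alpha_\Psi$.
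\item If $\eta(v)\le c$ for a non-degenerate zero $\tilde v$, then
$\alpha_\Psi\le c'\eta(v)$, and the iteration converges quadratically to a
preimage of $\tilde v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $[\Psi]$ is still a local biholomorphism near the
closed $\delta$-neighborhood $E'$ of $E$. The formula for $\mu$ in the proof of
Lemma~\ref{lem-estimates} holds for $\Psi$. By compactness, so does the lemma
itself, with $E'$, $\delta$ and a large constant $K'$ in place of $\Delta'$,
$1/d$ and $K$. Then $\alpha=K'\alpha_\Psi$.

The proofs of Lemmas~\ref{lem-alpha} and~\ref{lem-converse} now apply with one
change. In the second, we lift the shortest path from $v$ to $\tilde v$ through
$[\Psi]$, starting at $X$. The lift stays in $E'$ when $c$ is small, since
$\dist(v,\tilde v)\le K^2\eta(v)$.

It remains to check quadratic convergence. Take $c$ so small that
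$\alpha\le1/8$ in both cases. Then $\rho=\|X-\zeta\|\le r/4$, and we may assume
$\rho>0$. Every $Y$ with $\|Y-\zeta\|\le\rho$ lies in $B$ and satisfies
$r(f,Y)\ge r/2\ge2\rho$. So \eqref{taylor} gives
$\|N(Y)-\zeta\|\le\|Y-\zeta\|^2/(4\rho)$.
\end{proof}

For non-singular $\V$, the charts of \citet[Theorem~2.1]{M3} are obtained from
ours by substituting exponentials for some of the variables. Their domains are
bounded up to periods, and on them renormalization amounts to translating the
variables and scaling the equations by factors bounded above and below. So
Proposition~\ref{prop-other} applies, and his test and ours imply one another
up to the value of the threshold.

\subsection{Further questions}

The step size need not be computed exactly. Suppose that $t_{j+1}$ is chosen
with $\phi_j\le\epsilon r_j$ on $[t_j,t_{j+1}]$, and with either $t_{j+1}=T$ or
$\phi_j(t_{j+1})\ge\frac34\epsilon r_j$. Then \eqref{length} holds with
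$\frac16$ in place of $\frac13$, and the constant in the Main Theorem doubles.

\citet{M3} asks for bounds on the expected condition length of a random linear
path and on the expected number of chart changes along it. Our algorithm
changes chart at most once per step, so for this algorithm the second question
reduces to the first. The first is not addressed here, and neither are the
following.
\begin{enumerate}
\item No effort was made to reduce the exponent of $K$. How small can it be?
\item Is there a bound of the same kind, with a constant depending only on the
supports, for paths that come arbitrarily close to the singular locus of a
singular toric variety?
\end{enumerate}

\end{document}
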